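\documentclass{llncs}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{paralist}

\begin{document}
\title{Optimal Curve Complexity of\\ Simple Topological Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that every simple topological graph with $n$ vertices can be redrawn with $O(\sqrt n)$ bends per edge without changing its pairs of crossing edges, its rotation system, or its external boundary. The bound does not depend on the number of edges, and the vertices can be placed on any given set of $n$ points. This answers a question of Di Giacomo, Eades, Liotta, Meijer, and Montecchiani, improves the previous $O(n)$ bound, and matches their $\Omega(\sqrt n)$ lower bound. We also show that $\Omega(\sqrt n)$ bends may be necessary even for complete graphs.
\end{abstract}

\section{Introduction}

By F\'ary's theorem~\cite{Fary}, the edges of a planar drawing can always be straightened. Drawings with crossings do not enjoy this property, not even the \emph{simple topological graphs}, in which two edges have at most one point in common. One then looks for an equivalent polyline drawing of small \emph{curve complexity}, that is, with few bends on each edge. If the order of the crossings along the edges has to be kept, $\Omega(n)$ bends may be needed for a graph with $n$ vertices. This follows from a result of Eppstein et al.~\cite{EGSU} on pseudolines.

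Di Giacomo, Eades, Liotta, Meijer, and Montecchiani~\cite{DELMM} therefore studied drawings that \emph{partially preserve the topology}. Such a drawing keeps the pairs of crossing edges, the rotation system, and the external boundary, but it may reorder the crossings along an edge. They proved that three bends per edge suffice when the uncrossed edges form a connected spanning subgraph, and that $\Omega(\sqrt n)$ bends may be necessary otherwise. Their upper bound for the general case grows linearly with the number of components of this subgraph, and so it is $O(n)$ in the worst case. They asked whether $O(\sqrt n)$ bends per edge are always enough. We show that they are. In detail, we obtain the following results.

\begin{itemize}
\item In Section~\ref{se:upper} we prove that every $n$-vertex simple topological graph has a polyline drawing with curve complexity $O(\sqrt n)$ that partially preserves its topology. Any set of $n$ points can serve as its vertex set. More precisely, the curve complexity is $O(\sqrt c+\log n)$ if the spanning subgraph of uncrossed edges has $c$ components.

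\item In Section~\ref{se:lower} we extend the lower bound of~\cite{DELMM}, which uses a sparse graph, to complete graphs. Some simple drawings of $K_n$ require $\Omega(\sqrt n)$ bends on each of $\Omega(\sqrt n)$ edges, even if the external boundary may change.
\end{itemize}

The main step is to join the vertices by a tree that has only $O(\sqrt n)$ crossing points on each edge. Chazelle and Welzl~\cite{CW} proved the analogous statement for points and lines, and we borrow their exponential weights. Their method was applied to complete topological graphs by Suk~\cite{Suk}, and low-crossing trees made of Jordan arcs also appear in~\cite{rdiv}. Our setting has two difficulties: an edge does not separate the plane, and a single arc of the tree may cross it many times. We handle them by an exchange argument in which the tree is rerouted along the edges of the graph. Spanning trees that follow the edges were used earlier by Kyn\v{c}l~\cite{Kyncl} to enumerate simple topological graphs.

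\section{Preliminaries}\label{se:preliminaries}

A \emph{simple topological graph} $G$ is a drawing of a graph in the plane in which the vertices are distinct points and the edges are Jordan arcs that pass through no other vertex. Any two edges share at most one point, which is a common end-vertex or a proper crossing, and no three edges cross at the same point. The \emph{rotation system} of $G$ gives the clockwise order of the edges around each vertex. A \emph{corner} is a sector at a vertex between two consecutive edges; a vertex of degree at most one has a single corner. The \emph{faces} are the components of the complement of the drawing.

A drawing $\Gamma$ of the same graph \emph{partially preserves the topology} of $G$~\cite{DELMM} if it is a simple topological graph with the same pairs of crossing edges, the same rotation system, and the same external boundary as $G$. Since crossings may be reordered, we record the \emph{external boundary} by the cyclic sequences of corners along the boundary walks of the unbounded face. These sequences determine the vertices and the uncrossed edges on that face, and their order. All these data are invariant under orientation-preserving homeomorphisms of the plane. We may thus assume that all curves are polygonal.

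An \emph{uncrossed forest} of $G$ is a planar drawing of a forest on the vertex set of $G$ whose edges meet $G$ only at their end-vertices. We denote by $c(G)$ the smallest number of components of such a forest. Clearly $c(G)\le n$. A new curve can be drawn alongside any uncrossed edge, so $c(G)$ is also at most the number of components of the spanning subgraph of uncrossed edges.

We say that $G$ is a \emph{book drawing} if its vertices lie on a horizontal line, the \emph{spine}, and its edges meet the spine in finitely many other points. Each of these \emph{spine crossings} must be a proper crossing of the spine with a single edge. The two half-planes bounded by the spine are the \emph{pages}. The spine crossings cut the edges into \emph{arcs}, each contained in one page. For planar drawings the next lemma is known (see, e.g., \cite[Lemma~2]{DGLN}), and the construction goes back to Kaufmann and Wiese~\cite{KW}. We check that it also works in the presence of crossings.

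\begin{lemma}\label{le:book}
Let $G$ be an $n$-vertex simple topological graph that is a book drawing with at most $h$ spine crossings per edge, and let $S$ be a set of $n$ points. There is a polyline drawing with vertex set $S$ and curve complexity at most $2h+1$ that partially preserves the topology of $G$.
\end{lemma}
\begin{proof}
Two arcs of $G$ in the same page meet at most once. Hence they have the following properties:
\begin{inparaenum}[(a)]
\item if their four endpoints are distinct, they cross once when the endpoints alternate along the spine and are disjoint otherwise;
\item if they share an endpoint, they have no other common point.
\end{inparaenum}
We construct a drawing $\Gamma$ with the same properties.

Choose coordinates in which the points of $S$ have distinct abscissae. Join the points from left to right by segments and add two horizontal rays. On the resulting curve $\ell$, place the vertices and spine crossings of $G$ in their original order, with the vertices at the points of $S$. Let $\mu$ exceed the absolute values of all slopes of $\ell$. Draw an arc of the top page with left endpoint $p$ and right endpoint $q$ as a rising segment from $p$ followed by a falling segment to $q$, with slopes $\pm(\mu+\varepsilon(x(q)-x(p)))$. This arc lies above $\ell$. The bottom page is treated symmetrically.

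Suppose first that $\varepsilon=0$. Then all rising lines are parallel, and the one that starts further left is higher. Likewise, of two falling lines, the one that ends further right is higher. So two nested arcs with distinct endpoints are disjoint. Two alternating arcs cross exactly once, where the falling segment of the left arc meets the rising segment of the right arc. Thus (a) holds, and it persists for small $\varepsilon>0$. For such an $\varepsilon$, of two nested arcs with a common endpoint the longer is steeper and passes above the shorter. This gives (b). A small perturbation of the bends removes any triple crossing. An edge has one bend on each arc and at most one at each spine crossing, hence at most $2h+1$ bends.

By (a) and (b), $\Gamma$ is simple and has the same crossing pairs as $G$. By (b), the order of the arcs at a vertex is determined by their pages and their other endpoints, so the rotation systems agree.

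It remains to compare the external boundaries. Add the point at infinity to the spine, so that each page becomes a disk. A \emph{gap} is a maximal interval of the spine with no vertex and no spine crossing. A \emph{slot} of a page is a gap, or a sector between two consecutive arcs of that page at a common vertex. The arcs divide the page into simply connected regions.

Two slots belong to the same region if and only if no single arc separates them. Indeed, suppose that no arc does. The two slots cut the boundary of the page into two intervals, and every arc has both ends in one of them. By (a) and (b), arcs of different intervals do not cross, so a curve passing between the two groups joins the slots. Moreover, each region meets its slots in their order along the spine. Therefore $G$ and $\Gamma$ have the same regions with slots, and these are glued along the gaps in the same way. The unbounded face consists of the regions that can be reached through gaps from the gap at infinity. Hence its corners, and their order along its boundary walks, are the same in both drawings.\qed
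\end{proof}

\section{Polyline Drawings of Simple Topological Graphs}\label{se:upper}

In this section we prove the upper bound. By Lemma~\ref{le:book}, it suffices to find a spine that crosses every edge few times. We obtain it by walking around a suitable tree.

Let $G$ be a simple topological graph with $m\ge1$ edges. We work on the sphere and treat the point at infinity as an additional isolated vertex. Fix an uncrossed forest $F$ with $r=c(G)+1$ components, one of which is this new vertex.

A \emph{connector} is a tree $T$, embedded in the sphere, such that:
\begin{inparaenum}[(i)]
\item $T$ contains $F$, and hence all vertices;
\item every leaf of $T$ is a vertex;
\item apart from the vertices, $T$ meets $G$ in finitely many points, each of which has degree two in $T$ and is a proper crossing with a single edge.
\end{inparaenum}
A connector exists, since the components of $F$ can be joined one at a time by curves in general position.

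The \emph{nodes} of $T$ are the vertices and the points of degree at least three. They divide $T$ into paths, called \emph{branches}. Contracting the components of $F$ gives a tree in which all but $r$ nodes have degree at least three. So fewer than $2r$ branches lie outside $F$, and only these can be crossed by edges.

Let $k_T(e)$ be the number of crossings of an edge $e$ with $T$. From now on, $T$ is a connector that minimizes the positive integer
\[
\Phi(T)=\sum_{e}2^{k_T(e)} .
\]
We write $k(e)=k_T(e)$ and call $w(e)=2^{k(e)}$ the \emph{weight} of $e$. The total weight of a set $A$ of edges is denoted by $w(A)$, and that of all edges by $W$. For two crossings $x,y$ of $T$ with edges, let $s(x,y)$ be the part of the path of $T$ from $x$ to $y$ that lies in the branch of $x$. It starts at $x$ and ends either at $y$ or at a node. The next lemma is the only place where we use the minimality of $T$.

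\begin{lemma}\label{le:exchange}
Let $x\ne y$ be crossings of an edge $e$ with $T$, and let $\pi$ be the part of $e$ between them. Suppose that the interior of $\pi$ meets $T$ only in points of $s(x,y)$. Let $A$ be the set of edges that cross $T$ at a point of $s(x,y)$, and let $B$ be the set of edges that cross $e$ at a point of $\pi$. Then $B\not\subseteq A$ and $w(A)\le 2w(B)$.
\end{lemma}
\begin{proof}
Removing the interior of $s(x,y)$ splits $T$ into two trees. One has $x$ as a leaf and the other contains $y$. Shorten the first tree slightly at $x$, so that it stops on one side of $e$. From there, draw a curve that closely follows $\pi$ on that side.

If $s(x,y)$ ends at a node, the second tree still crosses $e$ at $y$. We stop the curve when it meets this tree, next to $y$. The edge $e$ loses the crossing $x$ and gains none. If $s(x,y)$ ends at $y$, then $y$ is a leaf of the second tree. We shorten that tree too and lead the curve to its new end, crossing $e$ once if necessary. The edge $e$ loses the crossings $x$ and $y$ and gains at most one.

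By the assumption on $\pi$, the curve meets the two trees only at its ends. Hence we have obtained a connector $T'$. The curve crosses each edge of $B$ once, and it crosses no other edge different from $e$. So the number of crossings decreases on every edge of $A\setminus B$, which includes $e$. It increases by one on the edges of $B\setminus A$, and it does not increase on any other edge. Therefore
\[
0\le\Phi(T')-\Phi(T)\le w(B\setminus A)-\tfrac12\,w(A\setminus B).
\]
As $e\in A\setminus B$, the set $B\setminus A$ is not empty. Also,
$w(A)\le w(A\cap B)+2w(B\setminus A)\le2w(B)$.\qed
\end{proof}

Cutting the sphere along $T$ produces a closed disk $\Delta$. Each branch gives two intervals of the boundary of $\Delta$, its \emph{sides}. A walk around $\Delta$ traverses the branch in opposite directions on its two sides. Since $T$ contains all vertices, it cuts every edge into curves that have both endpoints on the boundary of $\Delta$.

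A \emph{link} of an edge $e$ is a part of $e$ between two consecutive crossings with $T$. In $\Delta$ the links of $e$ are pairwise disjoint, because two consecutive links reach their common point from different sides. A link is \emph{proper} if its endpoints lie on different branches.

\begin{lemma}\label{le:escape}
Let $Q\subseteq\Delta$ be a disk bounded by one link of $e$ and an interval of a side, or by two links of $e$ and two intervals of sides. Every edge that crosses one of these links crosses $T$ in one of these intervals.
\end{lemma}
\begin{proof}
Follow such an edge from its crossing with $e$ into $Q$. It cannot meet $e$ a second time, and it cannot end in $Q$, which contains no vertex. So it leaves $Q$ through one of the intervals.\qed
\end{proof}

The following lemma reduces our task to counting proper links.

\begin{lemma}\label{le:proper}
If an edge $e$ has $p(e)$ proper links, then $k(e)\le 2p(e)+2$.
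\end{lemma}
\begin{proof}
We first show that no link has both endpoints $x,y$ on the same side. Such a link would bound a disk together with a copy of $s(x,y)$. In the notation of Lemma~\ref{le:exchange}, Lemma~\ref{le:escape} would give $B\subseteq A$, which is impossible.

Now suppose that two consecutive links of $e$, from $x$ to $y$ and from $y$ to $z$, are both not proper. Then $x,y,z$ lie on one branch, and each of the two links joins the two sides of this branch. Mark the copies of a point on the two sides by $+$ and $-$, so that the first link joins $x^+$ to $y^-$. As $e$ crosses the branch at $y$, the second link joins $y^+$ to $z^-$.

The two links are disjoint, and the boundary of $\Delta$ traverses the two sides in opposite directions. Hence $x$ precedes $y$ along the branch if and only if $y$ precedes $z$. In other words, $y\in s(x,z)$. Together with the intervals from $x^+$ to $y^+$ and from $y^-$ to $z^-$, the two links bound a disk. By Lemma~\ref{le:escape}, every edge that crosses $e$ between $x$ and $z$ also crosses $s(x,z)$. This contradicts Lemma~\ref{le:exchange} for the crossings $x$ and $z$.

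Thus one of any two consecutive links is proper. It follows that $e$ has at most $2p(e)+1$ links, and at most $2p(e)+2$ crossings with $T$.\qed
\end{proof}

The \emph{cost} of a link is the total weight of the edges that cross it. By Lemma~\ref{le:exchange}, every cost is positive. Since two edges cross at most once, different links of the same edge are crossed by disjoint sets of edges. For $\theta>0$, a \emph{$\theta$-link} is a proper link whose cost lies in $(\theta/2,\theta]$. If a $\theta$-link has endpoints $x$ and $y$, in either order, then Lemma~\ref{le:exchange} gives
\begin{equation}\label{eq:light}
w(\{\text{edges that cross $T$ at a point of } s(x,y)\})\le2\theta .
\end{equation}
We use this inequality twice. The first application limits how often an edge can run parallel to itself.

\begin{lemma}\label{le:parallel}
At most seven $\theta$-links of an edge $e$ join the same two sides.
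\end{lemma}
\begin{proof}
Suppose that $M\ge2$ such links join a side of a branch $\beta$ to a side of a branch $\beta'\ne\beta$. As the links are disjoint, we can number them so that their endpoints $x_1,\dots,x_M$ appear in this order along $\beta$ and their endpoints $y_1,\dots,y_M$ appear in this order along $\beta'$. Let $I$ be the part of $\beta$ between $x_1$ and $x_M$, and let $I'$ be the part of $\beta'$ between $y_1$ and $y_M$.

Any two successive links in this numbering bound a disk as in Lemma~\ref{le:escape}. So every edge that crosses one of the $M$ links crosses $I$ or $I'$. These edges have total weight greater than $M\theta/2$.

All paths of $T$ from $\beta$ to $\beta'$ leave $\beta$ through the same end. Hence $I$ is contained in $s(x_1,y_1)$ or in $s(x_M,y_M)$. By~\eqref{eq:light}, the edges that cross $I$ weigh at most $2\theta$. The same holds for $I'$. Thus $M\theta/2<4\theta$, that is, $M\le7$.\qed
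\end{proof}

\begin{lemma}\label{le:count}
Let $p_\theta(e)$ be the number of $\theta$-links of $e$. Then
$\sum_e w(e)\,p_\theta(e)\le224\,r\theta$.
\end{lemma}
\begin{proof}
Let $b(e)$ be the number of branches that contain an endpoint of a $\theta$-link of $e$. Form a graph on the $2b(e)$ sides of these branches, in which two sides are adjacent if a $\theta$-link of $e$ joins them. The links are disjoint in $\Delta$, so this graph is outerplanar and has at most $4b(e)$ edges. By Lemma~\ref{le:parallel}, $p_\theta(e)\le28\,b(e)$.

Now fix a branch $\beta$ outside $F$ and an end $z$ of $\beta$. Let $E(\beta,z)$ be the set of edges that have a $\theta$-link with endpoints $x,y$ such that $x\in\beta$ and $s(x,y)$ ends at $z$. If this set is not empty, choose among all these links the one whose endpoint $x$ is farthest from $z$ along $\beta$. Every edge of $E(\beta,z)$ crosses the corresponding path $s(x,y)$. By~\eqref{eq:light}, $w(E(\beta,z))\le2\theta$.

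There are fewer than $4r$ pairs $(\beta,z)$, and an edge $e$ belongs to at least $b(e)$ of the sets $E(\beta,z)$. Hence $\sum_e w(e)\,b(e)\le8r\theta$, and the lemma follows.\qed
\end{proof}

\begin{lemma}\label{le:tree}
Every edge crosses $T$ at most $86\sqrt r+\log_2m+2$ times.
\end{lemma}
\begin{proof}
Set $\delta=W/(21\sqrt r)$. The costs of the links of one edge add up to at most $W$, so at most $W/\delta$ of them exceed $\delta$. Every other proper link is a $\theta$-link for some $\theta\in\{\delta,\delta/2,\delta/4,\dots\}$. Summing Lemma~\ref{le:count} over these values, we get
\[
\sum_e w(e)\,p(e)\le\frac{W^2}{\delta}+448\,r\delta\le43\,W\sqrt r .
\]
Let $q(e)=w(e)/W$. By Lemma~\ref{le:proper}, $\sum_e q(e)\,k(e)\le86\sqrt r+2$.

On the other hand, $k(e)=\log_2W+\log_2q(e)$, and the entropy of the probability distribution $q$ is at most $\log_2m$. Therefore
\[
\sum_e q(e)\,k(e)=\log_2W-\sum_e q(e)\log_2\frac1{q(e)}\ge\log_2W-\log_2m .
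\]
Since $k(e)\le\log_2W$ for every edge $e$, the two estimates give the claim.\qed
\end{proof}

\begin{theorem}\label{th:upper}
Let $G$ be a simple topological graph with $n$ vertices and $m\ge1$ edges, and let $S$ be any set of $n$ points. There is a polyline drawing with vertex set $S$ that partially preserves the topology of $G$ and has curve complexity at most
\[
344\sqrt{c(G)+1}+4\log_2m+13 .
\]
In particular, its curve complexity is $O(\sqrt n)$.
\end{theorem}
\begin{proof}
Let $\ell$ be the boundary of a thin neighborhood of $T$. This is a simple closed curve. It crosses an edge $e$ twice near each crossing of $e$ with $T$ and once near each end-vertex of $e$, that is, $2k(e)+2$ times.

At every vertex $v$, including the one at infinity, choose a sector between consecutive curves of $G\cup T$. Push $\ell$ inward within this sector until it touches $v$. This creates no crossing, and $\ell$ remains simple. By the Schoenflies theorem, an orientation-preserving homeomorphism of the sphere that fixes the point at infinity maps $\ell$ to a horizontal line. The image of $G$ is a book drawing with at most $2\max_e k(e)+2$ spine crossings per edge.

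Lemma~\ref{le:book} now gives curve complexity at most $4\max_e k(e)+5$, and Lemma~\ref{le:tree} gives the stated bound. Finally, $c(G)\le n$ and $m<n^2$.\qed
\end{proof}

A family of \emph{pseudo-segments} is a simple topological graph whose underlying graph is a matching. For such families Theorem~\ref{th:upper} reads as follows.

\begin{corollary}
The intersection graph of any $n$ pseudo-segments is also the intersection graph of $n$ polygonal pseudo-segments with $O(\sqrt n)$ bends each.
\end{corollary}

\section{Polyline Drawings of Complete Graphs}\label{se:lower}

By the lower bound of~\cite{DELMM}, Theorem~\ref{th:upper} is optimal up to a constant factor. We now show that it remains so for complete graphs. As in~\cite{EGSU}, we pack many non-stretchable configurations into one arrangement, and as in~\cite{DELMM}, we put a vertex in each of its faces.

An \emph{arrangement of pseudolines} is a finite family of non-separating simple closed curves in the projective plane, any two of which meet in exactly one point, where they cross. It is \emph{simple} if no three curves share a point. A \emph{triangle flip} in a drawing on the sphere applies to a triangular face whose three corners are crossings and that contains no vertex. It moves one of the three bounding edges over the crossing of the other two. Up to homeomorphism, the result does not depend on which edge is moved. We need three known results.

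\begin{theorem}\label{th:known}
The following statements hold.
\begin{enumerate}[(i)]
\item \emph{(Ringel~\cite{Ringel})} Some simple arrangement of nine pseudolines is not isomorphic to an arrangement of straight lines.
\item \emph{(Levi~\cite{Levi})} If two points do not lie on a common pseudoline of an arrangement, then the arrangement can be extended by a pseudoline through both.
\item \emph{(Gioan~\cite{Gioan}, see also~\cite{AMRS})} Two simple drawings of $K_n$ with the same rotation system can be transformed into each other by triangle flips and a homeomorphism of the sphere.
\end{enumerate}
\end{theorem}

Cut the projective plane along a further pseudoline that avoids the crossings of Ringel's arrangement. This gives a disk with nine curves that pairwise cross once, which we call a \emph{gadget}. No homeomorphism of the sphere maps these nine curves to straight segments. Otherwise we could prolong the segments to lines, which creates no new crossing, and the lines would realize Ringel's arrangement.

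Let $n\ge55^2$ and $t=\lfloor\sqrt n/55\rfloor$. Take all lines with slopes $1,\dots,9$ through the points of the grid $\{1,\dots,t\}^2$. There are at most $(j+1)t$ such lines of slope $j$, so their total number $N$ is at most $54t$. Nine lines meet at each grid point. In a small disk around it, replace them by a gadget. Near every other point where three or more lines meet, perturb them so that they pairwise cross once, at distinct points. Truncating the $N$ curves beyond all these disks and all crossings gives $N$ \emph{long edges}. We denote their drawing by $L$.

\begin{lemma}\label{le:complete}
There is a simple drawing $G_n$ of $K_n$ that contains $L$ and has a vertex inside every face of $L$.
\end{lemma}
\begin{proof}
Take as vertices the $2N$ endpoints of the long edges and one point inside each face of $L$. These are at most $2N+1+\binom N2\le(55t)^2\le n$ points. Add further points until there are $n$. Except for the endpoints, choose all points off the untruncated curves.

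Together with the line at infinity, the untruncated curves form an arrangement of pseudolines. For each pair of vertices not yet on a common pseudoline, add one through them by Theorem~\ref{th:known}(ii). Perturb it so that, apart from these two vertices, it avoids all vertices and all earlier crossings. Draw each edge of $K_n$ as the bounded part of its pseudoline between its end-vertices. Two pseudolines meet only once, so the drawing is simple.\qed
\end{proof}

\begin{theorem}\label{th:lower}
Every simple polyline drawing of $K_n$ with the same rotation system as $G_n$ has $\Omega(\sqrt n)$ edges with $\Omega(\sqrt n)$ bends each.
\end{theorem}
\begin{proof}
Let $\Gamma$ be such a drawing. By Theorem~\ref{th:known}(iii), it is homeomorphic to a drawing obtained from $G_n$ by triangle flips. We claim that the flips can be performed without moving a vertex or a long edge. Assume this for all flips before a given one. If the triangle of this flip were bounded by three long edges, it would be a face of $L$ and would contain a vertex. So one of its three edges is not long, and we move that edge. This proves the claim.

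Hence a homeomorphism of the sphere maps $L$ to the drawing of the long edges in $\Gamma$. For each of the $t^2$ gadgets, the image of one of its nine curves has a bend in its interior. Charge the gadget to the long edge containing that curve. Different gadgets yield different bends, and a long edge is charged at most $t$ times. The edges charged fewer than $t/108$ times account for at most $54t\cdot t/108=t^2/2$ gadgets. Therefore at least $t/2$ edges have at least $t/108$ bends each.\qed
\end{proof}

Isolated vertices placed in a face incident with a vertex do not increase $c(G)$. Adding $n-c$ such vertices to $G_c$ and applying Theorems~\ref{th:upper} and~\ref{th:lower}, we obtain the following.

\begin{corollary}
Let $\log_2^2n\le c\le n$. The worst-case curve complexity needed to partially preserve the topology of an $n$-vertex simple topological graph $G$ with $c(G)\le c$ is $\Theta(\sqrt c)$. For all $n$-vertex simple topological graphs, and also for the complete ones, it is $\Theta(\sqrt n)$.
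\end{corollary}

\section{Open Problems}

Three questions remain:
\begin{inparaenum}[(i)]
\item Can the term $\log_2m$ in Theorem~\ref{th:upper} be removed, so that the bound becomes $O(\sqrt{c(G)})$ for all values of $c(G)$?
\item Theorem~\ref{th:upper} chooses the assignment of the vertices to the points of $S$. What is the optimal curve complexity when this assignment is prescribed?
\item How many bends are needed to keep the crossing pairs of a drawing in which two edges may cross a bounded number of times?
\end{inparaenum}

\begin{thebibliography}{99}

\bibitem{AMRS}
Arroyo, A., McQuillan, D., Richter, R.B., Salazar, G.: Drawings of $K_n$ with the same rotation scheme are the same up to triangle-flips (Gioan's theorem). Australas. J. Combin. 67(2), 131--144 (2017)

\bibitem{CW}
Chazelle, B., Welzl, E.: Quasi-optimal range searching in spaces of finite VC-dimension. Discrete Comput. Geom. 4, 467--489 (1989)

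\bibitem{DELMM}
Di Giacomo, E., Eades, P., Liotta, G., Meijer, H., Montecchiani, F.: Polyline drawings with topological constraints. Theor. Comput. Sci. 809, 250--264 (2020). arXiv:1809.08111

\bibitem{DGLN}
Di Giacomo, E., Gasieniec, L., Liotta, G., Navarra, A.: Colored point-set embeddings of acyclic graphs. In: Graph Drawing and Network Visualization (GD 2017). arXiv:1708.09167

\bibitem{EGSU}
Eppstein, D., van Garderen, M., Speckmann, B., Ueckerdt, T.: Convex-arc drawings of pseudolines. arXiv:1601.06865 (2016)

\bibitem{Fary}
F\'ary, I.: On straight line representation of planar graphs. Acta Sci. Math. (Szeged) 11, 229--233 (1948)

\bibitem{Gioan}
Gioan, E.: Complete graph drawings up to triangle mutations. Discrete Comput. Geom. 67, 985--1022 (2022)

\bibitem{KW}
Kaufmann, M., Wiese, R.: Embedding vertices at points: Few bends suffice for planar graphs. J. Graph Algorithms Appl. 6(1), 115--129 (2002)

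\bibitem{Kyncl}
Kyn\v{c}l, J.: Improved enumeration of simple topological graphs. Discrete Comput. Geom. 50(3), 727--770 (2013)

\bibitem{Levi}
Levi, F.: Die Teilung der projektiven Ebene durch Gerade oder Pseudogerade. Ber. Math.-Phys. Kl. S\"achs. Akad. Wiss. 78, 256--267 (1926)

\bibitem{rdiv}
Planar $r$-divisions with boundary control and applications. Preprint, arXiv:2612.07619 (2026)

\bibitem{Ringel}
Ringel, G.: Teilungen der Ebene durch Geraden oder topologische Geraden. Math. Z. 64, 79--102 (1956)

\bibitem{Suk}
Suk, A.: Disjoint edges in complete topological graphs. Discrete Comput. Geom. 49(2), 280--286 (2013)

\end{thebibliography}
\end{document}
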